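# Transcendental Serre dimensions and transcendental categorical entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elagin and Lunts conjectured that the upper and lower Serre dimensions of a smooth proper dg algebra are rational. We give a finite-dimensional algebra with acyclic quiver for which both are transcendental. We also give an algebra with three vertices whose Serre functor has entropy equal to the logarithm of a transcendental number. The same entropy is attained by an autoequivalence of the derived category of a smooth projective rational variety. The constructions use the correspondence between Serre functors and resolutions over graded Frobenius algebras that underlies the higher Koszul duality of Haugland and Sandøy.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic, and let $D=\operatorname{Hom}_k(-,k)$. A *directed algebra* is a quotient of the path algebra of a finite acyclic quiver by an admissible ideal. Directed algebras are smooth and proper.

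Consider the perfect derived category of a smooth proper dg algebra, with Serre functor $S$ and split generators $G,G'$. The *entropy* of an autoequivalence $\Phi$ is
$$h_t(\Phi)=\lim_{n\to\infty}\frac1n\log\sum_l \dim\operatorname{Hom}(G',\Phi^nG[-l])\,e^{lt}.$$
The *upper Serre dimension* is
$$\overline{\operatorname{Sdim}}=\lim_{n\to\infty}\frac1n\max\{l:\operatorname{Hom}(G',S^nG[-l])\ne0\}.$$
The *lower Serre dimension* $\underline{\operatorname{Sdim}}$ is defined with $\min$ in place of $\max$. These limits exist and do not depend on the generators [DHKK, EL, FF].

### Previous results

Elagin and Lunts conjectured that both Serre dimensions are always rational, and that the upper one is nonnegative [EL, Conjecture 1.2]. Rationality is known for smooth projective varieties, fractional Calabi–Yau categories and path algebras [DHKK]. It is also known for higher hereditary algebras [Ha] and for residual categories of complex Fano complete intersections [KP].

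Dimitrov, Haiden, Katzarkov and Kontsevich asked whether algebraicity of entropy is a general phenomenon [DHKK, Question 4.1]. In their examples the points $(e^t,e^{h_t})$ lie on an algebraic curve over $\mathbb Q$, and in particular $e^{h_0}$ is algebraic.

Fan [Fa] recently showed that the curve need not be algebraic. He found autoequivalences of abelian varieties for which $h_t$ has transcendental slope. However, he also proved that on an abelian variety $e^{h_0}$ is always the spectral radius of an integer matrix. The Serre functor in his examples is a shift.

To my knowledge, neither an irrational Serre dimension nor a transcendental value of $e^{h_0}$ was known for a smooth proper category.

### New results

**Theorem A.** *Let $\tau=\frac1\pi\arccos\frac34$. There is a directed algebra $B$, with 18 vertices (24 if $\operatorname{char}k=2$), such that $D^b(\operatorname{mod}B)$ has*
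$$\underline{\operatorname{Sdim}}=\frac{1+3\tau}{2}=0.845\ldots,\qquad \overline{\operatorname{Sdim}}=5-3\tau=4.309\ldots$$
*Both numbers are transcendental. Moreover, the transcendental lower Serre dimensions of directed algebras are dense in $[0,\infty)$, and the transcendental upper Serre dimensions are dense in $[2,\infty)$.*

This disproves both rationality assertions of the Elagin–Lunts conjecture. We do not address its nonnegativity assertion, which is automatic for ordinary algebras.

**Theorem B.** *There is a directed algebra with three vertices and dimension 324 such that $e^{h_t(S)}$ is transcendental whenever $e^t$ is algebraic. In particular, $e^{h_0(S)}$ is transcendental.*

Three vertices is the minimum. Directed algebras with fewer vertices are hereditary, and for these $e^{h_0(S)}$ is algebraic [DHKK].

**Theorem C.** *There are a smooth projective rational variety $X$ over $\mathbb C$ and an autoequivalence $\Phi$ of $D^b(\operatorname{coh}X)$ such that $e^{h_0(\Phi)}$ is transcendental.*

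### Method

Haugland and Sandøy [HS] use the fact that the Serre functor of the graded stable category of a symmetric algebra $\Lambda$ is the syzygy functor followed by a degree shift. Through a tilting equivalence, the powers of the Serre functor of an algebra $B$ are then computed by bigraded Ext groups over $\Lambda$. They treat the case where these groups lie on a line of integer slope, which gives higher hereditary algebras. We use the same correspondence for trivial extensions whose Ext groups have irrational extremal slopes or a transcendental growth rate.

The slopes come from an irrational rotation of phases on an elliptic curve. The relation between shifts and rotation numbers appears in [FF, Fa]. The growth rate comes from the technique used to construct irrational Poincaré series of local rings, due to Anick, Löfwall–Roos and Bøgvad [An, LR, Bø].

## 2. Serre functors and Betti numbers

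We write $L\langle j\rangle_i=L_{i-j}$. Let $\Lambda=\bigoplus_{j=0}^a\Lambda_j$, with $a\geq1$, be a finite-dimensional graded algebra. Assume that $\Lambda_0$ is directed and that $D\Lambda\cong\Lambda\langle-a\rangle$ as graded bimodules.

The *Beilinson algebra* $B$ of $\Lambda$ is the algebra of upper triangular $a\times a$ matrices with $(u,v)$ entry in $\Lambda_{v-u}$. It is directed. Put
$$\beta_{ij}=\dim\operatorname{Tor}^\Lambda_i(\Lambda_0,\Lambda_0)_j,\qquad P_\Lambda(x,y)=\sum_{i,j}\beta_{ij}x^iy^j .$$
The following adapts the main computation in the proof of [HS, Theorem 5.2].

**Proposition 2.1.** *For $D^b(\operatorname{mod}B)$ we have*
$$\overline{\operatorname{Sdim}}=\limsup\frac{ai}{j}-1,\qquad \underline{\operatorname{Sdim}}=\liminf\frac{ai}{j}-1,$$
*where $(i,j)$ runs over the pairs with $\beta_{ij}\neq0$ and $j\to\infty$. If $\rho(x)$ is the radius of convergence of $P_\Lambda(x,y)$ in $y$, then*
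$$e^{h_t(S)}=e^{-t}\rho(e^t)^{-a}.$$

*Proof.* Since $\Lambda_0$ has finite global dimension, $D^b(\operatorname{mod}B)$ is equivalent to the graded stable category of $\Lambda$ [Ch, Corollary 1.2]. In that category $S^{-1}=[1]\langle a\rangle$, and $G=\bigoplus_{u=0}^{a-1}\Lambda_0\langle u\rangle$ is a split generator [HS, §2.3 and Lemma 5.5]. So is $G'=\bigoplus_{v=0}^{a-1}D(\Lambda_0)\langle v\rangle$, because $\Lambda_0$ has a finite injective resolution over itself.

For $j\ge1$ and all $i$, we claim that
$$\dim\underline{\operatorname{Hom}}\bigl(\Lambda_0,D(\Lambda_0)\langle j\rangle[i]\bigr)=\beta_{ij}.$$
For $i\geq1$ this is the duality between Ext and Tor. For $i\le0$ both sides vanish, since $D(\Lambda_0)\langle j\rangle$ and its minimal syzygies live in positive degrees.

By Serre duality, $\operatorname{Hom}(G',S^{n+1}G[-l])$ is dual to $\operatorname{Hom}(G,G'\langle an\rangle[n+l])$. Hence, for $n\geq 1$,
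$$\dim\operatorname{Hom}(G',S^{n+1}G[-l])=\sum_{|s|<a}(a-|s|)\,\beta_{n+l,\,an+s}.$$
The intervals $|j-an|<a$ have bounded length and cover all $j\geq1$. The formulas for the Serre dimensions follow. For the entropy, multiply by $e^{lt}$, sum over $l$, and apply the Cauchy–Hadamard formula. ∎

Both of our examples have the following form. Let $C$ be a finite-dimensional algebra and $M$ a finite-dimensional bimodule. Let $\Lambda(C,M)$ be the trivial extension $R\ltimes DR$ of $R=C\ltimes M$. Thus
$$\Lambda(C,M)=C\oplus M\oplus DM\oplus DC .$$
The only nonzero products among the last three summands are the pairings $M\otimes_CDM\to DC$ and $DM\otimes_CM\to DC$.

Choose projective bimodule resolutions $U\to M$, $U'\to DM$ and $W\to DC$. If $C$ is commutative and $M$ is a $C$-module, we may use free $C$-module resolutions instead. Lift the pairings to chain maps
$$U\otimes_CU'\to W,\qquad U'\otimes_CU\to W. \tag{1}$$
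Put $I=U\oplus U'\oplus W$, with all other products zero. Triple products in $I$ vanish, so $\widetilde\Lambda=C\oplus I$ is an associative dg algebra. It is quasi-isomorphic to $\Lambda=\Lambda(C,M)$.

The terms of $I$ are projective on each side over $C$. The normalized bar resolution relative to $C$ is therefore a homotopically projective resolution of $C$ over $\widetilde\Lambda$. It gives an isomorphism in the derived category of $C$-bimodules
$$C\otimes^{\mathbf L}_\Lambda C\;\cong\;\operatorname{Bar}:=\bigoplus_{p\ge0}(I[1])^{\otimes_Cp}. \tag{2}$$
The differential consists of the internal differential and the signed products (1) of adjacent factors. If $C$ and $M$ are graded, we make all choices homogeneous.

## 3. Proof of Theorem A

### 3.1. The algebra $C$

If $\operatorname{char}k\ne2$, let $(E,o)$ be any elliptic curve and $H=\{\pm1\}$. If $\operatorname{char}k=2$, let $E$ be the curve $v^2+v=u^3$, with $H=\mu_3$ scaling $u$.

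In both cases $q=|H|$ is a prime invertible in $k$, and the quotient map is $\pi:E\to\mathbb P^1$. The action is free away from the fixed points $p_i$. There are four fixed points if $q=2$ and three if $q=3$.

Let $\mathcal D$ be the bounded derived category of $H$-equivariant coherent sheaves. Its morphism spaces are the $H$-invariants of those of $D^b(E)$, and its Serre functor is $S_{\mathcal D}=(-\otimes\omega_E)[1]$. With the natural linearizations, put
$$T=\mathcal O\oplus\bigoplus_i\bigoplus_{0<j<q}\mathcal O(jp_i)\oplus\mathcal O(qp_1),\qquad C=\operatorname{End}_{\mathcal D}(T).$$
This is the canonical tilting bundle of Geigle and Lenzing [GL]. We recall the verification.

**Lemma 3.1.** *The functor $\operatorname{RHom}(T,-)$ is an equivalence $\mathcal D\to D^b(\operatorname{mod}C)$. The algebra $C$ is directed, with 6 vertices if $q=2$ and 8 if $q=3$.*

*Proof.* The invariant part of $\pi_*\mathcal O(\sum d_ip_i)$ is a line bundle of degree $\sum\lfloor d_i/q\rfloor$. For the difference of two divisors occurring in $T$, this degree is at least $-1$. So $T$ has no self-extensions. The same formula shows that the summands of $T$ are pairwise nonisomorphic. A nonzero noninvertible map of line bundles raises the degree, so $C$ is directed.

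The thick subcategory generated by $T$ contains $\pi^*\mathcal O$ and $\pi^*\mathcal O(1)\cong\mathcal O(qp_i)$, hence all pullbacks. It contains the quotients $\mathcal O(jp_i)/\mathcal O((j-1)p_i)$ for $1\le j\le q$, which are all the simple equivariant sheaves at $p_i$. For any equivariant sheaf $V$, the map $\pi^*((\pi_*V)^H)\to V$ is an isomorphism away from the $p_i$. So $T$ generates. ∎

### 3.2. An irrational rotation

We use the following standard facts.

- Every object of $D^b(E)$ is a direct sum of shifts of indecomposable sheaves, and indecomposable sheaves are semistable.
- Pullback along the multiplication map $m_E:E\to E$ preserves semistability. In the inseparable case this uses that Frobenius pullback preserves semistability in genus one [MR].

Pushforward along $m_E$ also preserves semistability. Indeed, let $V$ be a semistable bundle and $V'\subset m_{E*}V$ a semistable subsheaf. Adjunction gives the slope inequality $m^2\mu(V')\le\mu(V)=m^2\mu(m_{E*}V)$.

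A nonzero semistable sheaf $V$ of rank $r$ and degree $d$ has *phase* $\frac1\pi\arg(r+d\sqrt{-1})\in(-\frac12,\frac12]$. The phase of $V[s]$ is that of $V$ plus $s$. Let $\mathcal P(\phi)$ be the class of such nonzero objects of phase $\phi$. Semistability and Serre duality give
$$\operatorname{Hom}(\mathcal P(\phi),\mathcal P(\psi))\neq0\ \Longrightarrow\ 0\le\psi-\phi\le1. \tag{3}$$

A matrix in $GL_2^+(\mathbb R)$ acts on the circle $\mathbb R/2\mathbb Z$ of rays in the $(r,d)$-plane. Its lifts to $\mathbb R$ are increasing homeomorphisms $f$ with $f(\phi+1)=f(\phi)+1$. We say that a functor *covers* $f$ if it maps each $\mathcal P(\phi)$ into $\mathcal P(f(\phi))$.

The functors $m_E^*$, $m_{E*}$ and tensoring by a line bundle cover the lifts of their actions on $(r,d)$ that fix $\frac12$. The lifts for $m_E^*$ and $m_{E*}$ are mutually inverse, since the matrices are $\operatorname{diag}(1,m^2)$ and $\operatorname{diag}(m^2,1)$.

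The spherical twist $\operatorname{Tw}(V)=\operatorname{Cone}(R\Gamma(V)\otimes\mathcal O\to V)$ is an autoequivalence [ST], acting by $(r,d)\mapsto(r-d,d)$. We claim that it covers the lift $f_0$ with $f_0(0)=0$.

Let $V$ be an indecomposable sheaf of phase $\phi$. Then $\operatorname{Tw}(V)$ is indecomposable and has cohomology only in degrees $-1$ and $0$. So it has a phase in $(-\frac12,\frac32]$, congruent to $f_0(\phi)$ modulo 2. Since $f_0(\phi)\in(-\frac14,\frac34]$, the two are equal, which proves the claim. The inverse $\operatorname{Tw}^{-1}$ preserves indecomposability, so it covers $f_0^{-1}$.

Fix $m\ge2$ and put $\kappa=(m-1)^2+1$. Define
$$F=\operatorname{Tw}\circ(-\otimes\mathcal O(\kappa o))\circ m_E^*,\qquad F'=m_{E*}\circ(-\otimes\mathcal O(-\kappa o))\circ\operatorname{Tw}^{-1}.$$
The functor $F'$ is right adjoint to $F$. By the above, $F$ covers a lift $f$ of
$$g=\begin{pmatrix}1-\kappa&-m^2\\ \kappa&m^2\end{pmatrix}$$
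with $0<f(0)<1$, and $F'$ covers $f^{-1}$.

We have $\det g=m^2$ and $\operatorname{tr}g=2m-1$. The eigenvalues of $g$ are therefore $m\exp(\pm\pi\tau\sqrt{-1})$, where
$$\tau=\tau_m=\frac1\pi\arccos\Bigl(1-\frac1{2m}\Bigr)\in\Bigl(0,\frac13\Bigr).$$
The number $2\cos\pi\tau=2-1/m$ is not an algebraic integer, so $\tau$ is irrational. Since $(-1)^\tau$ is algebraic, the Gelfond–Schneider theorem shows that $\tau$ is transcendental.

The matrix $g$ has no real eigenvector, so $f(\phi)-\phi$ is never an integer. It therefore always lies in $(0,1)$. Also, $g/m$ is conjugate in $GL_2^+(\mathbb R)$ to a rotation by $\pm\pi\tau$. So $f$ is conjugate to $\phi\mapsto\phi+\tau$ by an increasing homeomorphism commuting with $\phi\mapsto\phi+1$. Hence
$$|f^n(\phi)-\phi-n\tau|\le1\qquad(n\in\mathbb Z,\ \phi\in\mathbb R). \tag{4}$$

### 3.3. The bimodule $M$

The map $m_E$ commutes with $H$, and the divisor $\kappa o$ is invariant. The kernel $\mathcal O_{E\times E}(-\Delta)[1]$ of $\operatorname{Tw}$ is naturally linearized for the diagonal action. So $F$ and $F'$ lift to adjoint dg endofunctors of $\mathcal D$, compatibly with forgetting the linearization. We keep the same names for the lifts.

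The summands of $T$ have degrees $d\geq0$, so their phases lie in $[0,\frac12)$. The functor $F$ sends such a summand to $\operatorname{Tw}(L)$, where $L$ is a line bundle of degree $m^2d+\kappa\geq2$. As $L$ is globally generated and $H^1(L)=0$, we have $\operatorname{Tw}(L)=V[1]$ with $V$ semistable of negative degree. Then $\operatorname{Hom}(T,V)=0$, so $\operatorname{RHom}_{\mathcal D}(T,FT)$ is concentrated in degree zero.

Let $M=\operatorname{Hom}_{\mathcal D}(T,FT)$, a $C$-bimodule. Under the equivalence of Lemma 3.1,
$$-\otimes_C^{\mathbf L}M\cong F,\qquad -\otimes_C^{\mathbf L}DC\cong S_{\mathcal D},\qquad -\otimes_C^{\mathbf L}DM\cong F'S_{\mathcal D}.$$
The last isomorphism holds because $F'$ corresponds to $\operatorname{RHom}_C(M,-)$ and $\operatorname{RHom}_C(M,DC)=DM$.

**Lemma 3.2.** *Let $Y$ be a derived tensor product over $C$, in any order, of $n_1$ copies of $M$, $n_2$ copies of $DM$ and $n_3$ copies of $DC$. Then $Y\ne0$, and $H_i(Y)=0$ unless*
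$$|i-n_1\tau-n_2(1-\tau)-n_3|\le3 .$$

*Proof.* The complex $Y$ corresponds to an object $\mathcal Y\in\mathcal D$ obtained from $T$ by applying the three functors above. Its underlying object in $D^b(E)$ is a direct sum of nonzero objects of phases $f^{n_1-n_2}(\phi)+n_2+n_3$, where $\phi$ runs over the phases of the summands of $T$. In particular $Y\neq0$. Since $H_i(Y)$ is a subspace of $\operatorname{Hom}_E(T,\mathcal Y[-i])$, the bound follows from (3) and (4). ∎

### 3.4. The Serre dimensions

Choose integers $0<w<a$ and put $\lambda=w/a$. Grade $\Lambda=\Lambda(C,M)$ by placing $C$, $M$, $DM$, $DC$ in degrees $0$, $w$, $a-w$, $a$ respectively. It satisfies the assumptions of Section 2. Let $B$ be its Beilinson algebra.

**Proposition 3.3.** *For $D^b(\operatorname{mod}B)$ we have*
$$\overline{\operatorname{Sdim}}=\frac{2-\tau}{1-\lambda}-1\quad\text{if }\lambda\ge\frac{1+\tau}3,\qquad \underline{\operatorname{Sdim}}=\frac{1+\tau}{\lambda}-1\quad\text{if }\lambda\ge\frac{1+\tau}2 .$$

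*Proof.* Filter the complex (2) by the number of tensor factors. The filtration is finite in each internal degree. Its quotients are sums of complexes $Y[n_1+n_2+n_3]$ with $Y$ as in Lemma 3.2. So if $\beta_{ij}\ne0$, there are $n_1,n_2,n_3\geq0$ with
$$j=n_1w+n_2(a-w)+n_3a,\qquad |i-n_1(1+\tau)-n_2(2-\tau)-2n_3|\le3 .$$
Every limit point of $ai/j$ therefore lies in the convex hull of
$$\sigma_1=\frac{1+\tau}{\lambda},\qquad\sigma_2=\frac{2-\tau}{1-\lambda},\qquad\sigma_3=2 .$$

Give $U$, $U'$, $W$ the bidegrees $(1,0)$, $(0,1)$, $(1,1)$. The differential of (2) preserves bidegree. The components of bidegrees $(n,0)$ and $(0,n)$ are $(U[1])^{\otimes n}$ and $(U'[1])^{\otimes n}$, so these are direct summands. By Lemma 3.2 they have nonzero homology, in degrees within 3 of $n(1+\tau)$ and $n(2-\tau)$ respectively. Hence $\sigma_1$ and $\sigma_2$ are limit points of $ai/j$.

If $\lambda\ge(1+\tau)/3$, then $\sigma_1\le3\le\sigma_2$, so $\sigma_2$ is the largest of the three numbers. If $\lambda\ge(1+\tau)/2$, then also $\sigma_1\le2$, so $\sigma_1$ is the smallest. Now apply Proposition 2.1. ∎

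*Proof of Theorem A.* All values in Proposition 3.3 are transcendental, because $\tau$ is transcendental and $\lambda$ is rational. The stated example is $m=2$, $a=3$, $w=2$. Both conditions on $\lambda$ hold because $\tau<\frac13$.

As $\lambda$ varies, the upper values are dense in $[2,\infty)$ and the lower values are dense in $[\tau_m,1]$. We have $\tau_m\to0$ as $m\to\infty$.

Finally, the Kronecker algebra is derived equivalent to $\mathbb P^1$. By the Künneth formula, tensoring $B$ with it adds 1 to both Serre dimensions. The result is again directed, so the lower values are dense in $[0,\infty)$. ∎

## 4. Proof of Theorem B

For a graded vector space $V$, we write $V(z)=\sum\dim V_i\,z^i$.

### 4.1. A Hilbert series with transcendental values

Let
$$A=k\langle a,b,u,v\rangle/(auv-uva,\ buv-aba,\ b^2a),$$
with generators of degree one. Then $\dim A_2=16$ and $\dim A_3=61$. This is a version, generated in degree one, of the examples of Shearer and Kobayashi [Sh, Ko]. We include the computation of its Hilbert series.

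**Lemma 4.1.** *We have*
$$A(z)^{-1}=(1-z)(1-z^2)\prod_{n\ge1}(1-z^n)-2z+z^2 .$$
*The number $A(z)$ is transcendental for every algebraic $z\in(0,\frac14)$.*

*Proof.* First consider $k\langle a,b,c\rangle/(ac-ca,\,bc-aba)$ with $\deg c=2$. The rewriting rules $ac\to ca$ and $bc\to aba$ terminate, since each removes a $c$ or moves one to the left. They have no overlaps. So this algebra has the basis
$$c^ma^{i_0}ba^{i_1}\cdots ba^{i_r}\qquad(m,r,i_0,\dots,i_r\geq 0).$$

Let $J$ be the span of the basis words with $i_s<i_{s+1}$ for some $1\le s<r$. Each such word contains a factor $ba^iba^{i+1}=b^2ac^i$. So $J$ lies in the ideal generated by $b^2a$.

Conversely, $J$ contains $b^2a$, and we check that it is an ideal. It is stable under left multiplication because $ac^m=c^ma$ and $bc^m=a^mba^m$. It is clearly stable under right multiplication by $a$ and $b$. Right multiplication by $c$ increases both $i_{r-1}$ and $i_r$ by one, which preserves the defining condition.

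Thus $A^\circ=k\langle a,b,c\rangle/(ac-ca,\,bc-aba,\,b^2a)$ has as a basis the words with $i_1\ge\dots\ge i_r$. Counting partitions gives
$$A^\circ(z)^{-1}=(1-z)(1-z^2)\prod_{n\ge1}(1-z^n).$$

The algebra $A$ is obtained from $A^\circ$ by freely adjoining $u,v$ and imposing $uv=c$. The rule $uv\to c$ overlaps neither itself nor the multiplication rules of $A^\circ$. So $A$ has the same normal forms as the free product of $A^\circ$ and $k\langle u,v\rangle/(uv)$. The Hilbert series formula for a free product gives $A(z)^{-1}=A^\circ(z)^{-1}+(1-z)^2-1$, as claimed.

The series $A(z)$ converges on $(0,\frac14)$, because $\dim A_i\le4^i$. Nesterenko's theorem [Ne] states that for $0<|z|<1$, at least three of $z,E_2(z),E_4(z),E_6(z)$ are algebraically independent, where the $E_i$ are the Eisenstein series in the variable $z$. So for algebraic $z$ the number
$$z\prod_{n\geq1}(1-z^n)^{24}=\frac{E_4(z)^3-E_6(z)^2}{1728}$$
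is transcendental. Hence so is $A(z)$. ∎

### 4.2. Encoding $A$ in a module

Let
$$Q=k[s_1,\dots,s_4]/(s_1,\dots,s_4)^2\ \otimes\ k[s'_1,\dots,s'_4]/(s'_1,\dots,s'_4)^2,$$
with maximal ideal $\mathfrak m$. This is a commutative Koszul algebra. Its Koszul dual is
$$\Gamma=k\langle\xi_1,\dots,\xi_4,\xi'_1,\dots,\xi'_4\rangle/(\xi_i\xi'_j+\xi'_j\xi_i:1\le i,j\le4).$$
The products of a word in the $\xi_i$ with a word in the $\xi'_j$ form a basis of $\Gamma$. So $\Gamma(z)=(1-4z)^{-2}$, and comparing leading terms shows that $\Gamma$ is a domain. It also has an anti-automorphism fixing the generators.

Write $g_1,\dots,g_4$ for $a,b,u,v$, and let $\mathsf F$ be the free algebra on them. Graded $\mathsf F$-bimodules are the same as graded left $\Gamma$-modules, via
$$\xi_j\nu=g_j\nu,\qquad \xi'_j\nu=(-1)^{\deg\nu}\nu g_j .$$
Let $N$ be the $\Gamma$-module corresponding to $A_{\ge2}$, graded by $N_i=A_{i+2}$. Thus $N(z)=(A(z)-1-4z)/z^2$.

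**Lemma 4.2.** *There is a presentation $\Gamma\langle1\rangle^{67}\xrightarrow{\partial}\Gamma^{16}\to N\to0$, and $\operatorname{Hom}_\Gamma(N,\Gamma)=0$.*

*Proof.* The module $N$ is generated by $N_0$. The kernel of $\Gamma_1\otimes N_0\to N_1$ has dimension $8\cdot16-61=67$. Let $N'$ be the module defined by these generators and linear relations, viewed as a bimodule. The surjection $N'\to N$ is bijective in degrees 0 and 1.

Given a word $w_1w_2w_3$ with $w_2$ of length two, form the element $w_1[w_2]w_3\in N'$. The relations $g_i[g_jg_l]=[g_ig_j]g_l$ show that it does not depend on the factorization. We obtain a bimodule surjection $\mathsf F_{\ge2}\to N'$. It kills the three cubic relations of $A$, because $N'_1=N_1$. So it factors through $N$, and $N'\cong N$.

Since $\Gamma$ is a domain, the image of a nonzero homogeneous map $N\to\Gamma$ would contain a shifted copy of $\Gamma$. This is impossible, because $\dim N_i\le4^{i+2}$ while $\dim\Gamma_i=(i+1)4^i$. As $N$ is finitely generated, every homomorphism is a sum of homogeneous ones. ∎

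Let $L$ be a finite-dimensional graded $Q$-module. The Koszul resolution of $k$ [Pr] shows that the dual of $\operatorname{Tor}^Q_i(k,L)$ is the cohomology at $\Gamma_i\otimes DL$ of the complex
$$\Gamma\otimes DL,\qquad \gamma\otimes\varphi\mapsto\sum_j\bigl(\gamma\xi_j\otimes s_j\varphi+\gamma\xi'_j\otimes s'_j\varphi\bigr). \tag{5}$$
Put $P_L=\sum\dim\operatorname{Tor}_i^Q(k,L)_j\,x^iy^j$. From now on $z=xy$.

Any linear map $Q_1\otimes M_1\to M_2$ defines a graded $Q$-module $M=M_1\oplus M_2$. We can therefore choose $M$, with $\dim M_1=16$ and $\dim M_2=67$, so that (5) is the map
$$\partial:\Gamma\otimes D(M_2)\to\Gamma\otimes D(M_1).$$
Put $M'=(DM)\langle3\rangle$ and $\omega=(DQ)\langle3\rangle$. The module $M'$ lives in degrees 1 and 2.

**Lemma 4.3.** *We have*
$$\begin{aligned}
xP_M&=(y+z)N(z)-y(16-67z)\Gamma(z),\\
xP_{M'}&=z(67-16z)\Gamma(z),\\
xP_\omega&=z(4-z)^2\Gamma(z).
\end{aligned}$$
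*The $i$-th term of the minimal free resolution of $\omega$ is generated in degree $i+1$.*

*Proof.* Let $K_i$ be the kernel of $\partial$ on $\Gamma_i\otimes D(M_2)$. By (5), $P_M=yN(z)+y^2K(z)$. Counting dimensions in the presentation of $N$ gives
$$zK(z)=N(z)-(16-67z)\Gamma(z).$$
This proves the first formula.

For $M'$, the complex (5) is given by the transpose of the matrix of $\partial$. The anti-automorphism of $\Gamma$ identifies its kernel with $\operatorname{Hom}_\Gamma(N,\Gamma)$, which is zero. Its cokernel therefore has Hilbert series $(67-16z)\Gamma(z)$. This proves the second formula.

Let $Q'$ be one of the two tensor factors of $Q$. The module $(DQ')\langle1\rangle$ has four generators in degree zero, and its first syzygy is $k\langle1\rangle^{15}$. So its resolution is linear, with Poincaré series
$$4+\frac{15z}{1-4z}=\frac{4-z}{1-4z}.$$
Taking the tensor square and shifting by one gives the assertions about $\omega$. ∎

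### 4.3. The entropy

Let $\Lambda=\Lambda(Q,M)$, graded as $Q\oplus M\oplus M'\oplus\omega$. It satisfies the assumptions of Section 2, with top degree 3 and $\Lambda_0=k$. Its graded pieces have dimensions $1,107,107,1$. So its Beilinson algebra $B$ has three vertices and dimension $3+3\cdot107=324$.

**Proposition 4.4.** *We have $P_\Lambda=\Gamma(z)/(1-\Theta)$, where $\Theta=x(P_M+P_{M'}+P_\omega)$.*

*Proof.* In (2), use the minimal graded free $Q$-resolutions $U,U',W$ of $M,M',\omega$. The modules $U_i$ and $U'_i$ are generated in degrees at least $i+1$. So the $i$-th terms of $U\otimes_QU'$ and $U'\otimes_QU$ are generated in degrees at least $i+2$. By Lemma 4.3, $W_i$ is generated in degree $i+1$. Hence the maps (1) take values in $\mathfrak mW$.

Together with minimality, this shows that
$$k\otimes^{\mathbf L}_\Lambda Q\cong k\otimes_Q\operatorname{Bar}$$
has zero differential. Its bigraded Hilbert series is $\sum_p\Theta^p$.

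The left and right actions of $Q$ on $\operatorname{Bar}$ coincide. So, as a complex of right $Q$-modules, $k\otimes_Q\operatorname{Bar}$ is a direct sum of shifts of $k$. Applying $-\otimes^{\mathbf L}_Qk$ gives $k\otimes^{\mathbf L}_\Lambda k$ and multiplies the series by $P_k=\Gamma(z)$. ∎

*Proof of Theorem B.* By Lemma 4.3,
$$\Theta(x,y)=(y+z)\,\frac{A(z)-1-4z}{z^2}+\frac{z(4-z)^2+z(67-16z)-y(16-67z)}{(1-4z)^2}. \tag{6}$$

Fix $x=e^t$. As a series in $y$, $\Theta$ has nonnegative coefficients and zero constant term. It converges for $0\le y<1/(4x)$. It tends to infinity at the right endpoint, because its summand $xP_\omega$ does.

There is therefore a unique $\rho\in(0,1/(4x))$ with $\Theta(x,\rho)=1$. By Proposition 4.4, the series $P_\Lambda(x,y)$ converges for $0\le y<\rho$ and diverges at $y=\rho$. Proposition 2.1 gives
$$e^{h_t(S)}=x^{-1}\rho^{-3}.$$

Suppose that $x$ and $\rho$ are both algebraic. Then $z=x\rho$ is an algebraic number in $(0,\frac14)$. The coefficient of $A(z)$ in (6) is nonzero, so the equation $\Theta(x,\rho)=1$ forces $A(z)$ to be algebraic. This contradicts Lemma 4.1. So if $x$ is algebraic, then $\rho$ and $e^{h_t(S)}$ are transcendental. ∎

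## 5. Proof of Theorem C

Take $k=\mathbb C$ and let $B$ be the algebra of Theorem B. By Orlov's theorem [Or, Theorem 2.6], the derived category of any directed algebra embeds fully faithfully in $D^b(Z)$ for some tower of projective bundles $Z$. Let $\mathcal A\simeq D^b(\operatorname{mod}B)$ be the image, and let $S$ be its Serre functor. The subcategory $\mathcal A$ is generated by an exceptional collection, so it is admissible.

Let $p:X=\mathbb P_Z(\mathcal O\oplus\omega_Z)\to Z$, and let $i:Z\to X$ be the section with normal bundle $\omega_Z$. The variety $X$ is smooth, projective and rational. Put $\Psi=i_*|_{\mathcal A}$, with left and right adjoints $L$ and $R$.

We use the following facts about spherical functors from [Ad, §1].

- Pushforward from a smooth divisor is spherical, with cotwist given by tensoring with the normal bundle and shifting by $-1$. Here this cotwist is $S_Z[-\dim X]$.
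- Its restriction $\Psi$ to the admissible subcategory $\mathcal A$ is then spherical, with cotwist $S[-\dim X]$ [Ad, Proposition 1.1].
- The twist $\Phi=\operatorname{Cone}(\Psi R\to\mathrm{id})$ is an autoequivalence of $D^b(X)$. Up to shifts, $\Phi\Psi\cong\Psi S$ and $R\Phi\cong SR$.

We show that $h_0(\Phi)=h_0(S)$. Comparisons of this kind are due to Kim [Ki], and we give the short argument for our case.

Write $\delta(Y,Y')=\sum_l\dim\operatorname{Hom}(Y,Y'[l])$. Let $G$ be a split generator of $\mathcal A$, and let $\mathcal G$ be a split generator of $D^b(X)$ that has $\Psi G$ as a summand. Since $p_*i_*=\mathrm{id}$, the functor $\Psi$ is faithful. Therefore
$$\delta(\mathcal G,\Phi^n\mathcal G)\ge\delta(\Psi G,\Psi S^nG)\ge\delta(G,S^nG),$$
which gives $h_0(\Phi)\ge h_0(S)$.

In the other direction, the triangle defining $\Phi$ gives
$$\delta(\mathcal G,\Phi^{n+1}\mathcal G)\le\delta(\mathcal G,\Phi^n\mathcal G)+\delta(L\mathcal G,S^nR\mathcal G).$$
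The object $G\oplus L\mathcal G\oplus R\mathcal G$ is a split generator of $\mathcal A$, so the last term is at most $e^{nh_0(S)+o(n)}$. Summing over $n$ and using $h_0(S)\ge0$ gives $h_0(\Phi)\le h_0(S)$.

Hence $e^{h_0(\Phi)}=e^{h_0(S)}$, which is transcendental by Theorem B. ∎
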